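\documentclass[a4paper,amsfonts,amssymb,amsmath,showkeys,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\begin{document}

\title{No Stable Remnants for Einstein-Yang-Mills Regular Black Holes in Rainbow Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the regular black hole of nonminimal Einstein-Yang-Mills theory can leave a stable remnant in Rainbow Gravity. For all values of the charge, the nonminimal coupling $q$ and the rainbow parameter, we prove that there is exactly one zero-temperature state and exactly one pole of the specific heat, and we obtain the entropy in closed form. We then perturb the gauge field and the metric. The non-Abelian sector is always unstable. Whenever its kinetic term is positive, it has infinitely many growing modes, and we give an explicit lower bound on the fastest rate. For $6q\le x_H^2$, where $x_H$ is the areal radius of the horizon, that rate exceeds the Hawking temperature. We also derive the coupled axial perturbations to all orders in $q$. For every $q>0$, every sufficiently high multipole has a ghost and a negative squared radial speed outside the horizon. This second instability is unaffected by a Higgs mass for the gauge bosons. Hence no black hole of the family, extremal or not, is linearly stable, for any rainbow functions. The conclusion includes the undeformed solution of Balakin and Zayats.
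\end{abstract}

\keywords{Regular black holes, Einstein-Yang-Mills, Rainbow Gravity, Remnants, Linear stability}

\maketitle

\section{Introduction}

The last stage of evaporation is where black hole (BH) physics depends most directly on the unknown quantum theory of gravity. One possible outcome is a cold remnant, which would bear on both the information problem and the nature of Dark Matter \cite{ChenOngYeom}. Regular BHs are natural candidates, since their temperature often vanishes at a finite mass. An exact example arises when an $SU(2)$ gauge field is coupled nonminimally to curvature. It was found by Balakin and Zayats \cite{BZ}, and its horizons were classified in \cite{BLZ}.

A second route to remnants is Rainbow Gravity, in which the metric depends on the energy of the probe \cite{MS}. Whether this alone halts evaporation has been argued both ways \cite{Ali,Morais}. Muniz, Lustosa and Tangphati \cite{MLT} combined the two ideas and included a running Newton constant. For selected parameters they found a zero-temperature state at the end of a branch with positive specific heat, and they computed the entropy to first order in the rainbow parameter. They read this as evidence that stable remnants are possible, and left the question open.

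A positive specific heat does not imply that a solution survives small disturbances. The perturbative studies of this geometry that we know of concern test fields \cite{Gogoi,Lutfuoglu,Dubinsky,Jia,Bolokhov}. In particular, Bolokhov \cite{Bolokhov} excluded growing modes of test scalars and noted that this does not settle the stability of the coupled system. Results for neighboring theories point in both directions. With minimal coupling, non-Abelian monopoles and magnetic BHs are unstable \cite{BN,BW,BFM,Hod}, but a large enough gauge boson mass stabilizes them \cite{LNW,AB,RW}. With Horndeski's curvature coupling, which has second-order field equations, magnetic BHs can be stable \cite{CDT,SKH}. Regular BHs of nonlinear electrodynamics have an angular instability near the center \cite{DT}. Zhou \cite{Zhou} found a similar obstruction for couplings to the Ricci scalar, reaching outside the horizon in a near-extremal example. None of these results covers the Ricci- and Riemann-tensor couplings that make the present BH regular.

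In this paper we settle the question. We write $q$ for the nonminimal coupling, $n\ge1$ for the number of magnetic flux units and $x_H$ for the areal radius of the horizon. Our results are the following.
\begin{itemize}
\item For the rainbow functions of \cite{MLT} and all parameter values, the remnant and the pole of the specific heat exist and are unique. We give the entropy to all orders.
\item For any rainbow functions, every BH of the family is unstable to non-Abelian perturbations. If their kinetic term is positive, there are infinitely many growing modes, and the fastest rate is at least $\sqrt n/(18x_H)$. For $6q\le x_H^2$ the kinetic term is positive and the bound improves to $\sqrt n/(9x_H)$.
\item For any rainbow functions and every $q>0$, the coupled axial perturbations have a ghost and a radial gradient instability outside the horizon at all sufficiently high multipoles. A Higgs mass does not remove them.
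\end{itemize}
The mechanism behind the second item is that of \cite{BN,LNW,RW}; what we add is the exact nonminimal equation and bounds that are uniform in the parameters. The third item has no counterpart at $q=0$, and it applies to arbitrarily large BHs.

Section \ref{model} sets up the model and proves some bounds on the exterior. Section \ref{thermo} treats the thermodynamics. The non-Abelian and axial perturbations are studied in Sections \ref{charged} and \ref{axial}, and Section \ref{concl} contains our conclusions.

\section{The nonminimal black hole in Rainbow Gravity}\label{model}

\subsection{Action and metric}

The rainbow construction of \cite{MS,MLT} uses two positive functions $f(\epsilon)$ and $g(\epsilon)$ of the probe energy $\epsilon$, and replaces $G$ by $G/g$. In Planck units, a BH of mass $M$ and magnetic charge $Q\ne0$ is conveniently described by
\begin{equation}
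\tau=\frac tf,\qquad x=\frac rg,\qquad m=\frac Mg,\qquad P=\frac{Q^2}{g}.
\end{equation}
At each fixed $\epsilon$ the field equations are those of \cite{BZ,BLZ} in these variables. With signature $(-+++)$, and positive curvature for the sphere, the Lagrangian is proportional to
\begin{equation}\label{action}
R-\frac{P}{n^2}\left(F^{(a)}_{\mu\nu}F^{(a)\mu\nu}-\mathcal R^{\mu\nu\rho\sigma}F^{(a)}_{\mu\nu}F^{(a)}_{\rho\sigma}\right),
\end{equation}
where, for any two-form $\Phi$,
\begin{equation}
\mathcal R^{\mu\nu\rho\sigma}\Phi_{\mu\nu}\Phi_{\rho\sigma}
=q_1R\,\Phi_{\mu\nu}\Phi^{\mu\nu}+2q_2R^{\mu\nu}\Phi_{\mu\rho}\Phi_\nu{}^\rho+q_3R^{\mu\nu\rho\sigma}\Phi_{\mu\nu}\Phi_{\rho\sigma},
\qquad (q_1,q_2,q_3)=(-q,4q,-6q).
\end{equation}
We take $q\ge0$. In the Abelian gauge the Wu-Yang field is $A^{(3)}=-n\cos\theta\,d\phi$, and the metric is
\begin{equation}\label{metric}
ds^2=-F\,d\tau^2+\frac{dx^2}{F}+x^2d\Omega^2,\qquad F=1-x^2\psi,\qquad \psi=\frac{2mx-P}{x^4+2qP}.
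\end{equation}
The signs can be checked by multiplying $g_{\tau\tau}$ by a function $\mathcal N^2(x)$. Up to a total derivative, (\ref{action}) then reduces to $2\mathcal N\{[x(1-F)(1+2qP/x^4)]'-P/x^2\}$, which gives the master equation of \cite{BLZ,MLT}.

At the outer horizon $x_H=r_H/g$ we define
\begin{equation}
p=\frac{P}{x_H^2},\qquad \sigma=\frac{q}{x_H^2},\qquad \beta=2\sigma p .
\end{equation}
Horizons solve $2m=x+P/x+2qP/x^3$, whose right side is convex. The outer one therefore obeys
\begin{equation}\label{outer}
2m=x_H(1+p+\beta),\qquad p+3\beta\le1 .
\end{equation}
Equality defines the extremal solution, which is the remnant. It has $p=1/(1+6\sigma)$.

\subsection{Response of the gauge field to curvature}

The sectional curvatures of the $\tau x$, mixed and $\theta\phi$ planes are $K_1=-F''/2$, $K_2=-F'/2x$ and $K_3=\psi$. On the background, the coupling multiplies the Yang-Mills Lagrangian of a field in the orthonormal plane $\mu\nu$ by
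\[
\chi=1-q_1R-q_2(R^\mu{}_\mu+R^\nu{}_\nu)-2q_3K_{\mu\nu}\qquad\text{(no sum)}.
\]
We call this factor $a$ on the four mixed planes, $b$ on $\theta\phi$ and $c$ on $\tau x$:
\begin{align}
a&=1-2q(K_1-2K_2+K_3)=1-q(x^2\psi')',\nonumber\\
b&=1+2q(K_1-4K_2+3K_3)=1+qx^2\psi'',\\
c&=1+2q(3K_1-4K_2+K_3)=6-4a-b.\nonumber
\end{align}
All three tend to $1$ at infinity. Now put
\begin{equation}
u=\frac{2qP}{x^4+2qP},\qquad z=\frac{2mx}{P}-1 .
\end{equation}
Since $2q\psi=zu$, $xu'=-4u(1-u)$ and $xz'=z+1$, we find
\begin{equation}\label{ab}
a=1+u(3-4u)-zu\,s(u),\qquad b=1+2u(1-u)\,[z(3-8u)-2],\qquad s(u)=3-18u+16u^2 .
\end{equation}
At the horizon of the remnant $u=2\sigma/(1+8\sigma)$ and $z=1+8\sigma$, so that
\begin{equation}\label{hor}
a_H=1+\frac{8\sigma^2}{1+8\sigma},\quad b_H=1+\frac{4\sigma(1+6\sigma)}{1+8\sigma},\quad c_H=\frac{1+4\sigma-56\sigma^2}{1+8\sigma},\quad \frac{x_H^2F_H''}{2}=\frac{1+12\sigma}{1+8\sigma}.
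\end{equation}

\subsection{Bounds outside the horizon}\label{bounds}

The following estimates hold on $x\ge x_H$ for every BH of the family. We set $x_H=1$ in deriving them. By (\ref{outer}),
\[
F=\frac{(x-1)\,[x^3-px^2-\beta(x^2+x+1)]}{x^4+\beta},
\]
and the bracket lies between $(x-1)[x^2+\beta(2x+1)]$ and $x^3$. Hence
\begin{equation}\label{Fbound}
v^2\le F\le v,\qquad v=1-x_H/x .
\end{equation}
At the horizon $u=\beta/(1+\beta)<1/4$ and $z=(1+\beta)/p\ge(1+\beta)/(1-3\beta)=1/(1-4u)$. Outward, $z$ increases and $u$ decreases, so throughout the exterior
\begin{equation}\label{key}
u<\frac14,\qquad z\ge\frac1{1-4u}.
\end{equation}
This gives $z(3-8u)\ge3$, and therefore
\begin{equation}\label{bbound}
b\ge1 .
\end{equation}
The function $s$ decreases on $[0,1/4]$ and is positive for $u\le1/5$. In that range (\ref{ab}) and (\ref{key}) give $a\le1+2u^2/(1-4u)\le7/5$. We need two refinements.
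\begin{itemize}
\item Suppose $6q\le x_H^2$. Then $u/(1-4u)\le zu=2q(1-F)/x^2\le1/3$, so $u\le1/7$. Since $0<s\le3$, we obtain
\begin{equation}\label{abound1}
0<a\le23/21 .
\end{equation}
By (\ref{outer}), the hypothesis holds for all masses, down to the remnant, if $3q\le P$. This includes the values $(Q,q)=(1,0.1)$ and $(5,1)$ used in \cite{MLT}.

\item Suppose only that $a>0$ on the whole exterior, and consider a point with $u>1/5$. The radius at which $u=1/13$ is larger by a factor above $3^{1/4}>1.3$, and there $a>0$ means $z+1<173/17$. As $z+1\propto x$, the original point has $z<7$, and so $u<3/14$ by (\ref{key}). Then $s>-6/49$ and $a<1+45/98+9/49=23/14$. Together with the range $u\le1/5$, this shows that everywhere
\begin{equation}\label{abound2}
a<5/3 .
\end{equation}
\end{itemize}

\section{Thermodynamics}\label{thermo}

The Hawking temperature associated with the time $t$ is
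\begin{equation}\label{T}
T_H=\frac gf\,\frac{1-p-3\beta}{4\pi r_H(1+\beta)} .
\end{equation}
In this section only, we adopt the choices of \cite{MLT}: $f=g=1/(1+\lambda\epsilon)$ with $\lambda\ge0$, and $\epsilon=1/r_H$. Then $x_H=r_H+\lambda$, $p=Q^2\epsilon^2g$ and $\beta=2qQ^2\epsilon^4g^3$.

\subsection{Temperature, specific heat and remnants}

Let a dot denote $\epsilon\,d/d\epsilon$ in this subsection. We have $\dot g=-g(1-g)$, $\dot p=(1+g)p$ and $\dot\beta=(1+3g)\beta$. Thus $p+3\beta$ increases strictly from $0$ to $\infty$, and $T_H$ has exactly one zero $r_0$. For $r_H>r_0$,
\begin{equation}
\frac{\dot T_H}{T_H}=1-\Theta,\qquad
\Theta=\frac{(1+g)p+3(1+3g)\beta}{1-p-3\beta}+\frac{(1+3g)\beta}{1+\beta}.
\end{equation}
The first numerator has derivative $(1+g+2g^2)p+3(1+3g+12g^2)\beta>0$, while its denominator decreases to zero. The second term has derivative
\[
\frac{\beta\,[(1+3g)^2-3g(1-g)(1+\beta)]}{(1+\beta)^2}\ge0,
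\]
because $\beta<1/3$. So $\Theta$ increases strictly from $0$ to $\infty$, and $T_H$ has exactly one critical point $r_c>r_0$, a maximum. Moreover,
\begin{equation}\label{mass}
2M=r_H+\frac{Q^2}{x_H}+\frac{2qQ^2}{x_H^3},\qquad 2\frac{dM}{dr_H}=1-g(p+3\beta)>0 .
\end{equation}
The specific heat $C=dM/dT_H$ is therefore positive on $(r_0,r_c)$, has its only pole at $r_c$, and is negative beyond it.

At fixed $\epsilon$, the quantities $p$, $\beta$ and $\Theta$ increase with $g$, which decreases with $\lambda$. It follows that raising $\lambda$ raises $T_H$ at fixed $r_H$, and lowers both $r_0$ and $r_c$. The trends plotted in \cite{MLT} thus hold for all $Q$, $q$ and $\lambda$.

\subsection{Entropy}

Let $q>0$ and $N(x)=x^4-\lambda x^3-Q^2x^2-6qQ^2$, which is proportional to the numerator of $T_H$ at $x=x_H$. Equations (\ref{T}) and (\ref{mass}) give
\begin{equation}
\frac{dS}{dr_H}=\frac1{T_H}\frac{dM}{dr_H}=2\pi r_H\left[1+\frac{2qQ^2}{x_H^4}+\frac{\lambda Q^2(x_H^2+8q)}{x_HN(x_H)}\right].
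\end{equation}
By Descartes' rule, $N$ has one simple positive root and one simple negative root. The other two are complex conjugates, so the four roots $y_k$ are distinct. Partial fractions yield
\begin{equation}\label{S}
S=\pi r_H^2-\frac{2\pi qQ^2}{x_H^2}+\frac{4\pi\lambda qQ^2}{3x_H^3}+\frac{8\pi\lambda^2}{3}\ln x_H
+2\pi\lambda Q^2\sum_{k=1}^4\frac{(y_k-\lambda)(y_k^2+8q)}{y_kN'(y_k)}\ln(x_H-y_k),
\end{equation}
normalized so that $S-\pi r_H^2\to0$ for large BHs. At first order in $\lambda$ and for $q\to0$, the logarithms reduce to the term $\pi\lambda Q\ln[(r_H-Q)/(r_H+Q)]$ of \cite{MLT}. In the exact expression the singularity lies at $r_0$ and has a positive coefficient. For $\lambda>0$ the first-law entropy therefore tends to $-\infty$ at the remnant, in violation of Nernst's postulate.

\section{Non-Abelian perturbations}\label{charged}

From now on $f$ and $g$ are arbitrary. As in the construction of the background, $\epsilon$ is held fixed in the field equations. Our conclusions hold for each $\epsilon$, so they do not depend on which value is assigned to it.

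\subsection{Master equation}

Write $W=A^{(1)}+iA^{(2)}$ and $D=d+iA^{(3)}\wedge$. Then
\[
F^{(1)}+iF^{(2)}=DW,\qquad F^{(3)}=dA^{(3)}+\tfrac i2W\wedge\bar W .
\]
The action is even in $W$, and $W$ vanishes on the background. At linear order $W$ therefore decouples exactly from the metric and from $A^{(3)}$, and obeys
\begin{equation}\label{Weq}
D{*}(\chi DW)-iW\wedge{*}(b\,dA^{(3)})=0 .
\end{equation}
As in the minimal theory \cite{RW}, we use the lowest monopole harmonic,
\begin{equation}
W=w(\tau,x)\,\eta,\qquad \eta=\sin^{n-1}\!\theta\,(d\theta-i\sin\theta\,d\phi).
\end{equation}
On the sphere $D\eta=0$ and $*\eta=i\eta$. The forms $e^{\mp in\phi}\eta$ are smooth at the north and south poles respectively, as the two monopole gauge patches require.

The field $DW=dw\wedge\eta$ lies in the mixed planes, where $\chi=a$. It is not pure gauge, since a gauge transformation of the background only produces a $\theta\phi$ component. Both terms of (\ref{Weq}) are multiples of $d\tau\wedge dx\wedge\eta$, so the whole system reduces to one equation. Using $F^{(3)}_{\theta\phi}=(n-|w|^2\sin^{2n-2}\theta)\sin\theta$, the quadratic Lagrangian is a positive multiple of $-a|\nabla w|^2+nb|w|^2/x^2$. Thus
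\begin{equation}\label{master}
\frac aF\,\partial_\tau^2w=\partial_x(aF\,\partial_xw)+\frac{nb}{x^2}\,w .
\end{equation}
We may take $w$ real.

\subsection{Growing modes}

Let $x_0\ge x_H$ be the largest zero of $aF$, and define
\begin{equation}
I[w]=\int_{x_0}^\infty\frac aF\,w^2dx,\qquad
\mathcal E[w]=\int_{x_0}^\infty\left(aF\,w'^2-\frac{nb}{x^2}\,w^2\right)dx .
\end{equation}
Take $w=\sqrt x\,\sin[\frac12\ln(x/X)]$ on $X\le x\le e^{2\pi}X$, and $w=0$ elsewhere. Then $\int w'^2dx=\pi/2$ and $\int w^2x^{-2}dx=\pi$. For large $X$ we have $aF<2$, so (\ref{bbound}) gives $\mathcal E<0$. By smoothing such profiles and choosing disjoint supports, we obtain an infinite-dimensional space on which $\mathcal E$ is negative.

Exponential growth follows from the energy principle of \cite{LMP}. Start from one of these profiles with $\partial_\tau w=\gamma w$, where $\gamma>0$ and $\gamma^2=-\mathcal E/I$. There is no flux through $x_0$, where $aF=0$, so the total energy $I[\partial_\tau w]+\mathcal E[w]$ keeps its initial value zero. Equation (\ref{master}) then gives $\partial_\tau^2I=4I[\partial_\tau w]$, and the Cauchy-Schwarz inequality gives $(\partial_\tau I)^2\le I\,\partial_\tau^2I$. Hence $\ln I$ is convex, and
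\begin{equation}
I(\tau)\ge I(0)\,e^{2\gamma\tau}
\end{equation}
for as long as the solution remains twice differentiable up to $x_0$. This holds for all parameters. If $a$ is negative somewhere outside the horizon, $w$ is in addition a ghost there.

Suppose now that $a>0$ on $[x_H,\infty)$, so that $x_0=x_H$. With $dx_*=dx/F$ and $w=e^{\gamma\tau}\Psi/\sqrt a$, Eq. (\ref{master}) becomes
\begin{equation}\label{schr}
-\frac{d^2\Psi}{dx_*^2}+U\Psi=-\gamma^2\Psi,\qquad U=\frac1{\sqrt a}\frac{d^2\sqrt a}{dx_*^2}-\frac{nbF}{ax^2}.
\end{equation}
The potential is bounded and vanishes at both ends. The operator is thus self-adjoint with essential spectrum $[0,\infty)$, and its quadratic form is $\mathcal E$. By the min-max principle it has \emph{infinitely many negative eigenvalues}. Near the horizon $U=O(F)$ is integrable in $x_*$, also in the extremal case. Each mode therefore behaves as $e^{\gamma(\tau+x_*)}$ and is finite on the future horizon.

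\subsection{Growth rate}

Let $0<a\le A<2$. We set $x_H=1$ and use the variable $v$ of (\ref{Fbound}), for which $dx=dv/(1-v)^2$. The trial function $w=v(1-v)$ belongs to the form domain. By (\ref{Fbound}) and (\ref{bbound}),
\begin{align}
-\mathcal E&\ge n\int_0^1w^2dv-A\int_0^1v(1-v)^2(1-2v)^2dv=\frac n{30}-\frac A{60},\nonumber\\
I&\le A\int_0^1\frac{w^2\,dv}{v^2(1-v)^2}=A .
\end{align}
The largest rate thus satisfies $\gamma_1^2x_H^2\ge n/(30A)-1/60$. This is at least $n/300$ for the bound (\ref{abound2}), and at least $19n/1380$ for (\ref{abound1}). We conclude that
\begin{equation}\label{rate}
\gamma_1\ge\frac{\sqrt n}{18\,x_H}\quad\text{if }a>0,\qquad\qquad
\gamma_1\ge\frac{\sqrt n}{9\,x_H}\quad\text{if }6q\le x_H^2 .
\end{equation}
The scaling cannot be improved in general, because at $q=0$ one has $U\ge-4n/(27x_H^2)$.

In the time $t$ the rate is $\Gamma=\gamma_1/f$. Since (\ref{T}) gives $T_H\le g/(4\pi fr_H)$, we find for $6q\le x_H^2$
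\begin{equation}\label{GammaT}
\Gamma\ge\frac gf\,\frac{\sqrt n}{9\,r_H}\ge\frac{4\pi}{9}\sqrt n\;T_H>T_H .
\end{equation}
The rainbow functions cancel in this comparison. At every stage of evaporation the perturbation grows by a factor $e$ in less than the thermal time $1/T_H$, and its rate remains finite when $T_H\to0$.

\subsection{Massive gauge bosons}\label{higgs}

The usual remedy is a minimally coupled adjoint Higgs field, covariantly constant and in its vacuum \cite{LNW}. It leaves the background unchanged and replaces $nb/x^2$ by $nb/x^2-m_W^2$ in (\ref{master}). This removes the long-range attraction used above, but the remnant also has an instability at the horizon.

Let $a>0$ and $y=x-x_H$. Take $w=y^{-1/2}\sin[k\ln(y/\delta)]$ on $\delta\le y\le e^{\pi/k}\delta$, for which $\int y^2w'^2dy=(\frac14+k^2)\int w^2dy$. On the remnant $F\simeq F_H''y^2/2$, so as $\delta\to0$
\[
\frac{\mathcal E}{\int w^2dy}\to\frac{a_HF_H''}{2}\left(\frac14+k^2\right)+m_W^2-\frac{nb_H}{x_H^2}.
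\]
By (\ref{hor}), the limit is negative for small $k$ whenever
\begin{equation}\label{mW}
m_W^2x_H^2<n-\frac14+\frac{4\sigma(1+6\sigma)}{1+8\sigma}\left[n-\frac{1+4\sigma}{4(1+8\sigma)}\right].
\end{equation}
Disjoint supports then give infinitely many growing modes, as before. Condition (\ref{mW}) is the violation of the Breitenlohner-Freedman bound \cite{BF} in the AdS$_2$ throat. At $q=0$ it reduces to the value $n-1/4$ of the minimal theory \cite{LNW,AB,RW}, and the nonminimal term always enlarges the unstable range of $m_Wx_H$. We do not claim that (\ref{mW}) is sharp, since the next section shows that no mass is sufficient.

\section{Axial perturbations of the metric}\label{axial}

We now set $W=0$ and perturb the metric together with $A^{(3)}$. At linear order this sector does not couple to the Higgs field of Section \ref{higgs}, and it is also present in the Abelian version of the theory. We rescale $A^{(3)}$ by $\sqrt P/n$, so that the background magnetic field is $B=\sqrt P/x^2$.

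\subsection{Quadratic action}

By spherical symmetry it suffices to take axisymmetric perturbations. Those that are odd under $\phi\to-\phi$ combined with $A^{(3)}\to-A^{(3)}$ decouple from the rest. Let $Y(\theta)$ be the normalized harmonic of degree $\ell\ge2$, let $L=\ell(\ell+1)$, and let $i,j\in\{\tau,x\}$. We replace $d\phi$ by $d\phi+\mathcal A$ in (\ref{metric}), with
\begin{equation}
\mathcal A=\frac{Y'}{\sin\theta}\,\omega_i\,dx^i,\qquad \delta A^{(3)}=Y\alpha_i\,dx^i,\qquad V_i=\alpha_i-\sqrt P\,\omega_i .
\end{equation}
The conditions $\mathcal A_\theta=0$ (the Regge-Wheeler gauge) and $\delta A^{(3)}_\theta=0$ fix the gauge completely. We write $\omega_{ij}=\partial_i\omega_j-\partial_j\omega_i$, and likewise for $\alpha$ and $V$.

The perturbed metric has Kaluza-Klein form, with circle radius $\rho=x\sin\theta$ and unchanged volume element. Put $e^3=x\,d\theta$, $e^4=\rho(d\phi+\mathcal A)$, $H=\rho\,d\mathcal A$ and $\kappa_I=\partial_I\ln\rho$, where $I\in\{\tau,x,3\}$. The structure equations give the following $H$-dependent parts of the curvature:
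\begin{gather}
\delta R=-\delta R_{44}=-\tfrac14H_{IJ}H^{IJ},\qquad \delta R_{IJ}=-2\,\delta R_{I4J4}=-\tfrac12H_{IK}H_J{}^K,\nonumber\\
R_{IJK4}=-\tfrac12\left(\nabla_KH_{IJ}+\kappa_KH_{IJ}+\kappa_JH_{IK}-\kappa_IH_{JK}\right),\label{KK}
\end{gather}
where $\nabla_K$ is the connection of the three-dimensional base. The field strength is $B\,e^3\wedge e^4+\mathfrak f$, with $\mathfrak f=d\,\delta A^{(3)}-\sqrt P\sin\theta\,d\theta\wedge\mathcal A$. The second-order part of (\ref{action}) is therefore
\begin{align}
&-\tfrac14[1+2(q_1-q_2)B^2]H_{ij}H^{ij}-\tfrac12[1+2(q_1-q_3)B^2]H_{i3}H^i{}_3-c\,\mathfrak f_{ij}\mathfrak f^{ij}-2a\,\mathfrak f_{i3}\mathfrak f^i{}_3\nonumber\\
&+4B\left[q_3R^{ij34}\mathfrak f_{ij}+(2q_3R^{i334}-q_2R^{i4})\,\mathfrak f_{i3}\right].\label{L4}
\end{align}
With $\Xi=Y''-Y'\cot\theta$, the components are
\begin{equation}
H_{ij}=xY'\omega_{ij},\qquad H_{i3}=-\Xi\,\omega_i,\qquad \mathfrak f_{ij}=Y\alpha_{ij},\qquad \mathfrak f_{i3}=-Y'V_i/x .
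\end{equation}
Using $\Xi'+2\Xi\cot\theta=-(L-2)Y'$ in (\ref{KK}), and letting $\nabla^j$ be the connection of the $(\tau,x)$ plane, we obtain
\begin{gather}
R_{ij34}=\frac L2\,Y\omega_{ij},\qquad
R_{i334}=-\frac{Y'}2\left[\frac{L-2}{x}\,\omega_i+x\kappa^j\omega_{ij}\right],\nonumber\\
R_{i4}=\frac{Y'}2\left[\frac{L-2}{x}\,\omega_i+x(\nabla^j+4\kappa^j)\,\omega_{ij}\right].
\end{gather}
The integrals of $Y^2$, $Y'^2$ and $\Xi^2$ over the sphere are $1$, $L$ and $L(L-2)$. We multiply (\ref{L4}) by $x^2/L$ and integrate over the angles. The only second-derivative term has a constant coefficient, and by parts $V^i\nabla^j\omega_{ij}$ becomes $\frac12(\alpha^{ij}-\sqrt P\,\omega^{ij})\omega_{ij}$. The result is
\begin{align}
\mathcal L={}&-\frac{x^4}4[1+2(q_1+q_2)B^2]\,\omega_{ij}\omega^{ij}-\frac{cx^2}{L}\,\alpha_{ij}\alpha^{ij}
-\frac{(L-2)x^2}{2}[1+2(q_1-q_3)B^2]\,\omega_i\omega^i-2aV_iV^i\nonumber\\
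&+\sqrt P\,(q_2+2q_3)\left[\alpha_{ij}\omega^{ij}+\frac{2(L-2)}{x^2}V_i\omega^i\right]+4\sqrt P\,(2q_2+q_3)\,V^i\kappa^j\omega_{ij}.\label{L2}
\end{align}
The terms proportional to $q_2+2q_3$ come from higher angular derivatives. They cancel, as they must, for Horndeski's coupling $q_1:q_2:q_3=-1:2:-1$. For the regular BH, however, $q_2+2q_3=-8q$.

\subsection{Radial propagation speeds}

We reduce (\ref{L2}) to master variables, as is done for the Horndeski case in \cite{CDT}. Let $X_i=(\omega_i,V_i)^T$ and $E=\partial_\tau X_x-\partial_xX_\tau$, so that $\alpha_{\tau x}=E_2+\sqrt P\,E_1$. Then
\begin{equation}
\mathcal L=\tfrac12E^T\mathsf KE+JE_1V_\tau+\frac1F\,X_\tau^T\mathsf MX_\tau-F\,X_x^T\mathsf MX_x ,
\end{equation}
where $J=-8q\sqrt P/x$ and
\begin{gather}
E^T\mathsf KE=(1+6qB^2)x^4E_1^2+32q\sqrt P\,E_1\alpha_{\tau x}+\frac{4cx^2}{L}\,\alpha_{\tau x}^2,\nonumber\\
\mathsf M=\begin{pmatrix}\frac12(L-2)(1+10qB^2)x^2&8q\sqrt P\,(L-2)/x^2\\[2pt] 8q\sqrt P\,(L-2)/x^2&2a\end{pmatrix}.
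\end{gather}
The determinants are $\det\mathsf K=4x^6\Delta_K/L$ and $\det\mathsf M=(L-2)x^2\Delta_M$, with
\begin{equation}\label{Delta}
\Delta_K=c\,(1+6qB^2)-\frac{64q^2PL}{x^6},\qquad
\Delta_M=a\,(1+10qB^2)-\frac{64q^2P(L-2)}{x^6}.
\end{equation}
Let $\mathbf e_1,\mathbf e_2$ be the standard basis and $\Pi=\mathsf KE+JV_\tau\mathbf e_1$ the momentum conjugate to $X_x$. Varying $X_x$ and $X_\tau$ gives
\begin{equation}\label{eom}
\partial_\tau\Pi=-2F\,\mathsf MX_x,\qquad \partial_x\Pi+JE_1\mathbf e_2+\frac2F\,\mathsf MX_\tau=0 .
\end{equation}
Since $E=\mathsf K^{-1}(\Pi-JV_\tau\mathbf e_1)$, the second equation can be written as
\begin{equation}
\frac2F\,\widetilde{\mathsf M}X_\tau=-\partial_x\Pi-J(\mathsf K^{-1}\Pi)_1\,\mathbf e_2,\qquad
\widetilde{\mathsf M}=\mathsf M-\frac F2J^2(\mathsf K^{-1})_{11}\,\mathbf e_2\mathbf e_2^T .
\end{equation}
Wherever $\mathsf K$, $\mathsf M$ and $\widetilde{\mathsf M}$ are invertible, all the perturbations are thus determined by $\Pi$. Substituting $X_x$ and $X_\tau$ into the definition of $E$, we arrive at
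\begin{equation}\label{wave}
\partial_\tau^2\Pi=\mathsf M\widetilde{\mathsf M}^{-1}\,\partial_{x_*}^2\Pi+(\text{terms in }\partial_x\Pi\text{ and }\Pi).
\end{equation}
The matrix $\widetilde{\mathsf M}\mathsf M^{-1}$ is the identity minus a term of rank one. Its eigenvalues are $1$ and $1-Z$, where $Z=\frac12FJ^2(\mathsf K^{-1})_{11}(\mathsf M^{-1})_{22}$. From $(\mathsf K^{-1})_{11}=c/(x^4\Delta_K)$ and $(\mathsf M^{-1})_{22}=(1+10qB^2)/(2\Delta_M)$, the two squared radial speeds are
\begin{equation}\label{speed}
1\qquad\text{and}\qquad c_r^2=\frac1{1-Z},\qquad Z=\frac{16q^2P\,F\,c\,(1+10qB^2)}{x^6\,\Delta_K\Delta_M}.
\end{equation}

As a check, set $q=0$. The variables $2\Pi_1/(x\sqrt{L-2})$ and $\Pi_2$ then obey a Schr\"odinger system whose potential matrix has the eigenvalues
\[
\frac F{x^2}\left[L+\frac{4P}{x^2}-\frac{3m\pm\sqrt{9m^2+4P(L-2)}}{x}\right].
\]
These are Moncrief's potentials for the Reissner-Nordstr\"om BH \cite{Moncrief}.

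\subsection{Gradient instability and ghosts}

Let $q>0$. Both $\Delta_K$ and $\Delta_M$ tend to $1$ at infinity. At the horizon they are negative, respectively, when
\begin{equation}\label{crit}
64\sigma^2p\,L>(1+3\beta)\,c(x_H),\qquad\qquad 64\sigma^2p\,(L-2)>(1+5\beta)\,a(x_H).
\end{equation}
The right sides do not depend on $\ell$. For any given BH, both inequalities therefore hold for all but finitely many multipoles.

Assume that at least one of them holds, and let $x_1>x_H$ be the largest zero of $\Delta_K\Delta_M$. Both factors are positive for $x>x_1$. In particular $\Delta_K(x_1)\ge0$, which by (\ref{Delta}) forces $c(x_1)>0$. Since also $F(x_1)>0$, the numerator of $Z$ is positive at $x_1$, and $Z\to+\infty$ as $x\to x_1^+$. There is then an $x_2>x_1$ such that
\begin{equation}\label{shell}
c_r^2<0\qquad\text{for}\qquad x_1<x<x_2 .
\end{equation}
In this shell, which lies \emph{outside the horizon}, $\mathsf K$ and $\mathsf M$ are positive definite and $\widetilde{\mathsf M}$ is invertible. The reduction to (\ref{wave}) is regular there, and the gauge has been fixed completely, so the effect is physical. The local dispersion relation gives a growth rate $k/\sqrt{Z-1}$ at large radial wavenumber $k$, with no upper bound. By the Lax-Mizohata theorem \cite{LM}, real characteristic speeds are necessary for a well-posed smooth Cauchy problem. The linearized equations are therefore ill posed in the shell.

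If the second inequality in (\ref{crit}) holds, there is also a ghost. Take data with $X_\tau=0$ and $\partial_\tau X_x=0$, and with any compactly supported $X_x$. Then $E=\Pi=0$, so the constraint in (\ref{eom}) is satisfied. The canonical energy is
\begin{equation}
\int F\,X_x^T\mathsf MX_x\,dx=\int\frac1{4F}\,\partial_\tau\Pi^T\,\mathsf M^{-1}\,\partial_\tau\Pi\,dx ,
\end{equation}
which is the kinetic energy of the master variables. Just outside the horizon $\det\mathsf M<0$, so this energy is unbounded below.

For the remnant, the two conditions (\ref{crit}) become
\begin{equation}
64\sigma^2L>(1+12\sigma)\,c_H,\qquad\qquad 64\sigma^2(L-2)>(1+16\sigma)\,a_H ,
\end{equation}
with $a_H$ and $c_H$ given by (\ref{hor}). At $\ell=2$ the first reads $3744\sigma^3+392\sigma^2-16\sigma-1>0$. This cubic has a single positive root and is positive at $\sigma=1/17$. Since $q/P=\sigma(1+6\sigma)$, a remnant with
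\begin{equation}
q/P\ge23/289
\end{equation}
has the gradient instability in \emph{every} multipole $\ell\ge2$. The case $Q=1$, $q=0.1$, $\lambda=0$ of \cite{MLT} is an example.

\subsection{A comment on effective field theory}

We have taken (\ref{action}) as an exact classical theory, which is how the regular solution is obtained. For large $\ell$ the shell (\ref{shell}) lies at $x^6\simeq64q^2PL$, where the angular wavenumber is about $1/(8qB)$. If (\ref{action}) is instead read as the start of a derivative expansion, such modes lie beyond its validity, and further terms could alter them. But the regular core, where $q|R|=6$, then lies beyond its validity as well. The instability of Section \ref{charged} occurs at wavelengths of order $x_H$ or longer and persists as $q\to0$, so it is present in either reading.

\section{Conclusions}\label{concl}

We have studied the remnant proposed in \cite{MLT} over the whole parameter space. Its thermodynamic description holds in general. There is one zero-temperature state and one pole of the specific heat, and both move to smaller $r_H$ as $\lambda$ grows. The entropy is given exactly by (\ref{S}).

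The remnant is nevertheless unstable, and so is every other BH of the family. The non-Abelian field always has growing perturbations, at rates bounded below by (\ref{rate}) and (\ref{GammaT}) when its kinetic term is positive. A gauge boson mass can act only on that sector. For every $q>0$ the axial sector still has a ghost and a shell of negative squared radial speed outside the horizon, for all multipoles satisfying (\ref{crit}). Its origin is the combination $q_2+2q_3=-8q$, which is fixed by the same choice of couplings that produces the regular solution. Rainbow functions only rescale $m$, $P$ and the coordinates, so they cannot remove either instability.

Our analysis is classical and linear. It does not determine the end state of the non-Abelian instability, and it makes no statement about remnants in other rainbow models. We have not examined the polar sector of the metric, which cannot change the conclusion. A stable regular magnetic remnant would need a different curvature coupling, together with an Abelian or sufficiently massive gauge field.

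\end{document}
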